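\documentclass[10pt,journal,final,twocolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}
\allowdisplaybreaks[1]
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Zt}[1]{\mathcal{Z}^{\mathrm{type}}_{#1}}
\newcommand{\Zl}[1]{\mathcal{Z}^{\mathrm{loc}}_{#1}}

\begin{document}
\title{Resilient Distributed Estimation with Byzantine Agents: Enumerating the Attacks Is Unavoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how much communication is needed to estimate a parameter over a known network that contains Byzantine agents. A counterpart of sparse observability decides whether a given agent can estimate the parameter, and an estimator that tries every admissible attack set succeeds whenever this condition holds. We prove that, in the worst case, no estimator is substantially cheaper. Suppose that the attacker controls all devices of $f$ types in a network of $N$ agents. Enumeration uses $N^{f+O(1)}$ bits per link. For every $\epsilon>0$, we construct planar networks in which every estimator is essentially no better than a blind guess until some link has carried on the order of $N^{(1-\epsilon)f}$ bits, although the networks can in principle withstand attacks on $N^{\Omega(1)}$ types. For locally bounded attacks, we construct networks that can withstand $K$ attackers per neighborhood, but in which withstanding one takes $\exp(N^{\Omega(1/K)})$ bits. This is superpolynomial for $K$ up to order $\log N/\log\log N$. The bounds are unconditional. They hold with noiseless sensors, feedback, randomization, and unlimited local computation.
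\end{abstract}

\section{Introduction}
In a large sensor network, the device that needs a quantity is often far from the devices that measure it, and the data must pass through relays. Some relays may be compromised. Such failures are rarely isolated, since one exploit opens every device that runs the same firmware. A designer then needs to know which attacks the network can withstand, and whether an algorithm of reasonable cost actually withstands them.

For attacks that alter only measurements, Chen, Kar, and Moura~\cite{SAGE} gave an encouraging answer. Their estimator, \textbf{SAGE}, does not search for the attacked streams, and its resilience is the same on all networks that are connected on average. When the distinct measurement vectors are orthogonal, it tolerates as many attacked streams as any centralized estimator.

We ask the corresponding question for Byzantine agents, which may also lie to their neighbors. Can a distributed estimator reach the fundamental limit of resilience, or come close to it, without a combinatorial search over the possible attacks? We show that it cannot. The obstruction is the number of bits that must cross a link, so no amount of local computation removes it.

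\subsection{Literature Review}
A centralized estimator tolerates any $s$ attacked streams exactly when the measurements are $2s$-sparse observable~\cite{Fawzi,Shoukry}. Analogous conditions govern reliable transmission in networks. With at most $f$ Byzantine agents, $2f+1$ disjoint paths are necessary and sufficient~\cite{Dolev}. If the topology is known, sending one copy along each path is efficient. For a general family of attack sets~\cite{HM}, Kumar et al.~\cite{Kumar} showed that transmission is possible exactly when no two attack sets together separate the sender from the receiver; see also~\cite{DWB1}. The known protocols for this condition enumerate attack sets or paths, and there may be exponentially many of these.

Two families of attack sets have received particular attention. In the color model of Burmester and Desmedt~\cite{BD}, the attacker controls all devices of a bounded number of types. Deciding whether such a network is reliable is coNP-complete~\cite{DWB2}. Mitra et al.~\cite{Diversity} use device types in resilient distributed state estimation. In the locally bounded model~\cite{Koo,PP}, each neighborhood contains a bounded number of attackers. Pagourtzis, Panagiotakos, and Sakavalas~\cite{PPS} reach the exact feasibility condition for known topologies with a protocol of exponential cost. They also show that no fully polynomial protocol does so unless $\mathrm{P}=\mathrm{NP}$. These hardness results concern computation. They leave open that few bits suffice, and that a network with ample spare redundancy admits a cheap protocol.

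For estimation, Mitra and Sundaram~\cite{MS} prove a necessary condition in terms of pairs of attack sets, and they give an efficient observer under the stronger condition of strong robustness. On the side of communication lower bounds, Mizrahi and Wattenhofer~\cite{MW} recently showed that general attack families raise the cost of agreement on long values by a polynomial factor. We know of no earlier superpolynomial lower bound on the communication needed to deliver one bit across a known undirected network.

\subsection{Summary of Contributions}
Our main result, Theorem~\ref{thm:type}, determines the worst-case cost of resilience to attacks on $f$ device types. The number of bits per link lies between $N^{(1-\epsilon)f}$ and $N^{f+O(1)}$, up to constant factors, so the exponent of exhaustive search is asymptotically optimal. The lower bound persists in networks that can withstand polynomially many types. It is therefore not an effect of operating at the edge of feasibility. Theorem~\ref{thm:local} gives an unbounded gap of the same kind for locally bounded attacks. Both theorems apply equally to the reliable transmission of one bit.

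The matching upper bound, Theorem~\ref{thm:upper}, adapts the arguments of~\cite{Dolev,Kumar,PP,MS} to noisy heterogeneous measurements. We include it as a benchmark and claim no novelty for its idea.

The lower bounds use two classical tools: the simulated covering networks of Fischer, Lynch, and Merritt~\cite{FLM}, and the cut-set bound of information theory~\cite{CT}. A covering argument normally shows that a task is impossible. Here the task is possible, and the cover serves to create congestion. We build a cover in which a very large number of legitimate executions share each link of a cut, and these links cannot serve them all.

Section~\ref{sec:back} gives the model. Section~\ref{sec:main} describes the benchmark estimator and states the results. Sections~\ref{sec:upper}, \ref{sec:type}, and~\ref{sec:local} prove the three theorems. Section~\ref{sec:example} evaluates the lower bound on an example, and Section~\ref{sec:conc} concludes.

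\section{Background}\label{sec:back}
\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and $\mathbb{F}_q$ is the field with $q$ elements. In a simple undirected graph $G=(V,E)$, the set of neighbors of $n$ is $\Omega_n$. The graph $G-F$ is obtained by deleting the vertices in $F$. The least eigenvalue of a symmetric matrix is $\lambda_{\min}(\cdot)$.

\subsection{Measurement and Communication Model}
There are $N$ agents, which form the vertices of a fixed graph $G$. In round $t=1,2,\dots$, agent $n$ measures
\begin{equation}
y_n(t)=H_n\theta^*+w_n(t),
\end{equation}
where $\theta^*\in\mathbb{R}^M$ is unknown. The matrix $H_n$ may have no rows, in which case $n$ is a relay. As in~\cite{SAGE}, each row $h_p^\intercal$, $p\in[P]$, of one of these matrices defines a measurement stream. A designated agent $r$, the \emph{receiver}, wants to estimate $\theta^*$.

\begin{assumption}
We have $\|\theta^*\|_2\le1$ and $\|h_p\|_2=1$ for all $p$. The noise is independent across agents and i.i.d. in time, and its law does not depend on $\theta^*$. In each stream it has mean zero and variance at most $\sigma^2$.
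\end{assumption}

\begin{definition}[Estimator with Bandwidth $b$]
In every round, each agent takes its measurement, sends a string of $b$ bits on each of its links, and receives the strings of its neighbors. The receiver then outputs an estimate $x_r(t)$. The strings and the estimate are arbitrary measurable functions of the agent's \emph{history}. The history consists of its measurements, the strings it has received on each link, its private randomness, and a public random string.
\end{definition}

The estimator may be designed for the given graph, measurement matrices, and attack model. Memory and computation are unlimited. The agents do not share secret keys in advance.

\subsection{Attack Model}
An attack model is a family $\cZ$ of subsets of $V\setminus\{r\}$ that is closed under taking subsets. The attacker fixes a set $\mathcal{A}\in\cZ$ and chooses all strings sent by its members. The other agents are \emph{regular}. The \emph{risk} of an estimator against $\cZ$ is
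\begin{equation}
R(t)=\sup\ \mathbb{E}\,\|x_r(t)-\theta^*\|_2^2,
\end{equation}
where the supremum is over $\theta^*$, $\mathcal{A}\in\cZ$, and the attacker's strategy. Our upper bound allows an omniscient attacker. The attackers in our lower bounds read only the public string and the strings addressed to them.

\begin{definition}[Type Attacks]
Every agent has one publicly known type. The family $\Zt{f}$ consists of the subsets of $V\setminus\{r\}$ in which at most $f$ types occur.
\end{definition}

\begin{definition}[Local Attacks]\label{def:local}
The family $\Zl{f}$ consists of the sets $F\subseteq V\setminus\{r\}$ with $|F\cap\Omega_n|\le f$ for every $n\in V$.
\end{definition}

Definition~\ref{def:local} bounds the neighborhood of every agent, as in~\cite{PPS}. Reference~\cite{MS} bounds only the neighborhoods of regular agents, and we make no lower bound claim for that variant.

\begin{definition}[Pair Observability]
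For $F,F'\in\cZ$, let $\mathcal{P}(F,F')$ be the set of streams of the agents in the connected component of $r$ in $G-(F\cup F')$. Let
\begin{equation}
\mu(\cZ)=\min_{F,F'\in\cZ}\lambda_{\min}\Big(\sum_{p\in\mathcal{P}(F,F')}h_ph_p^\intercal\Big).
\end{equation}
The network is \emph{pair observable} for $\cZ$ if $\mu(\cZ)>0$.
\end{definition}

This is the network counterpart of $2s$-sparse observability. For a scalar parameter, it says that some sensor stays connected to $r$ after any two attack sets are removed.

\section{\textbf{PIE}: Per-Hypothesis Interval Estimator}\label{sec:main}
\subsection{Algorithm Description}
Let $\cZ^\star$ be the family of maximal sets of $\cZ$. \textbf{PIE} tries each of them as a hypothesis. It has two positive integer parameters, $T$ and $J$.

\underline{Sampling}: The owner of stream $p$ averages its first $T$ measurements. It rounds the average to the nearest point $z_p$ of $\{-1,-1+1/J,\dots,1\}$.

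\underline{Message Passing}: For each $F\in\cZ^\star$ and $p\in[P]$ in turn, every agent outside $F$ holds an interval. The interval starts as $\{z_p\}$ at the owner of $p$, and as the empty set elsewhere. The agents perform $N$ exchanges. In each, an agent replaces its interval by the smallest one that contains its own and those of its neighbors outside $F$. A malformed message counts as the empty set. Let $I(F,p)$ be the receiver's final interval.

\underline{Estimate Update}: The receiver chooses $(\widehat F,\widehat\theta)\in\cZ^\star\times\mathbb{R}^M$ to minimize
\begin{equation}
\Psi(F,\theta)=\max_{p\in[P]}\ \max_{z\in I(F,p)}|z-h_p^\intercal\theta|,
\end{equation}
where an empty maximum is $0$, and outputs $\widehat\theta$. For fixed $F$ this is a linear program, so the minimum is attained. Ties are broken by a fixed rule.

An interval takes $\ell=2\lceil\log_2(2J+2)\rceil$ bits to describe. Hence \textbf{PIE} finishes by round
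\begin{equation}\label{eq:time}
t^\star=T+|\cZ^\star|\,PN\lceil\ell/b\rceil .
\end{equation}

\subsection{Main Results: The Communication Cost of Resilience}
The first result shows that pair observability is the fundamental limit.

\begin{theorem}[Benchmark]\label{thm:upper}
If $\mu(\cZ)=0$, then every estimator has $R(t)\ge1$ for all $t$. If $\mu(\cZ)>0$, then \textbf{PIE} satisfies
\begin{equation}\label{eq:upper}
R(t^\star)\le\frac{8P^2}{\mu(\cZ)}\Big(\frac{\sigma^2}{T}+\frac1{J^2}\Big).
\end{equation}
\end{theorem}

In the lower bounds, the parameter is a scalar and the attack uses only $\theta^*\in\{0,1\}$. For these values, the blind guess $x_r=1/2$ has squared error $1/4$. The bounds hold for every noise law, including $w_n\equiv0$.

\begin{theorem}[Type Attacks]\label{thm:type}
For every $\epsilon\in(0,1)$ there are $\gamma>0$ and $N_0$ with the following property. For all $N\ge N_0$ and all integers $1\le f\le K\le N^\gamma$, there is a planar network of $N$ agents with $\mu(\Zt{K})\ge1$ in which every estimator with bandwidth $b$ has risk
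\begin{equation}\label{eq:type}
R(t)\ge\frac14-\frac{bt}{N^{(1-\epsilon)f}}\qquad\text{for all }t
\end{equation}
against $\Zt{f}$. The attacks that force \eqref{eq:type} control at most $N^\epsilon$ agents.
\end{theorem}

To compare the two theorems, note that $\Zt{f}$ has at most $N^f$ maximal sets. Consider any network with $P\le N$ and $\mu(\Zt{f})\ge1$, and fix $\sigma$. With $J=12P$ and $T=1+\lceil128P^2\sigma^2\rceil$, \textbf{PIE} reaches risk $1/8$ on one-bit links in $O(N^{f+2}\log N)$ rounds. On the networks of Theorem~\ref{thm:type}, every estimator needs $N^{(1-\epsilon)f}/8$ rounds. Thus no polynomial bound in $N$ and $f$ is possible, nor any bound of the form $g(f)N^{O(1)}$.

\begin{theorem}[Local Attacks]\label{thm:local}
Let $K$ and $N$ be positive integers such that
\begin{equation}
a=\Big\lfloor\frac{N^{1/(16K)}}{4K}\Big\rfloor\ge1 .
\end{equation}
There is a network of $N$ agents with $\mu(\Zl{K})\ge1$ in which every estimator with bandwidth $b$ has risk
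\begin{equation}\label{eq:local}
R(t)\ge\frac14-\frac{Nbt}{2^a}\qquad\text{for all }t
\end{equation}
against $\Zl{1}$.
\end{theorem}

For fixed $K$, the required number of bits is exponential in a power of $N$. For large $N$ and $K\le\log_2N/(48\log_2\log_2N)$, we still have $a\ge(\log_2N)^2$. Hence estimators with polynomial communication can fall short of the fundamental limit by a factor of order $\log N/\log\log N$.

These statements are about the receiver. The relays in our networks are not themselves pair observable. The theorems rule out an efficient estimator that serves every agent that can be served. They do not decide the special case in which all agents are pair observable.

\section{Performance Analysis: Proof of Theorem~\ref{thm:upper}}\label{sec:upper}
\subsection{Simulated Networks}
We first state the simulation argument of~\cite{FLM} in the form used by all three proofs.

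A \emph{cover} of $G$ is a finite graph $\widetilde G$ whose vertices are \emph{copies} of agents, subject to two conditions. Every edge joins copies of adjacent agents, and every copy is adjacent to at most one copy of any given agent. A \emph{lift} of $G-F$ selects one copy of each agent outside $F$ so that the copies of adjacent agents are adjacent.

We run an estimator on $\widetilde G$ as follows. Each copy of $n$ runs the program of $n$, with independent private randomness and the common public string. If it has no edge to a copy of a neighbor $l\in\Omega_n$, then it receives the zero string from $l$. It measures $H_n\theta'$ plus independent noise with the law of $w_n$, where $\theta'$ is a value assigned to that copy.

\begin{lemma}\label{lem:sim}
Fix a lift of $G-F$ and a value $\theta$. Suppose that $H_n\theta'=H_n\theta$ for every copy in the lift. Then there is an attack by $F$ on $G$ such that, when $\theta^*=\theta$, the histories of the regular agents have the same joint law as the histories of the copies in the lift.
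\end{lemma}

\begin{IEEEproof}
Identify each regular agent with its copy in the lift, and let the attacker simulate all other copies. Consider a regular agent $n$ and a neighbor $l$. If $l$ is regular, then the only copy of $l$ adjacent to $n$ in $\widetilde G$ is the one in the lift, and the real link carries their strings. If $l\in F$ and $n$ is adjacent to a copy of $l$, then the attacker relays the strings between $n$ and that simulated copy. If $l\in F$ and there is no such copy, then the attacker sends zeros to $n$. These cases cover every edge of $\widetilde G$ that meets the lift. By induction on the rounds, the real and simulated agents together reproduce the run on $\widetilde G$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:upper}}
\begin{IEEEproof}
Suppose that $\mu(\cZ)=0$. Choose $F,F'\in\cZ$ and a unit vector $v$ with $h_p^\intercal v=0$ for all $p\in\mathcal{P}(F,F')$. Let $C$ be the component of $r$ in $G-(F\cup F')$. Take the disjoint union of $G-F$ and $G-F'$, and identify the two copies of each agent in $C$. A neighbor of $C$ outside $C$ lies in $F\cup F'$ and has at most one copy, so this graph is a cover.

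Assign $v$ to the copies from $G-F$, and $-v$ to the remaining copies. Since $H_nv=0$ for $n\in C$, Lemma~\ref{lem:sim} applies to both lifts. The receiver's estimate $x$ therefore has the same law under an attack with $\theta^*=v$ and under an attack with $\theta^*=-v$. As $\|x-v\|_2^2+\|x+v\|_2^2\ge2$, we get $R(t)\ge1$.

Now suppose that $\mu(\cZ)>0$. Choose $F_0\in\cZ^\star$ containing $\mathcal{A}$. Let $\eta$ be the largest value of $|z_p-h_p^\intercal\theta^*|$ over the streams of the agents outside $F_0$. We have $|h_p^\intercal\theta^*|\le1$, so each such error is at most the magnitude of the averaged noise plus $1/(2J)$. Hence
\begin{equation}\label{eq:eta}
\mathbb{E}\,\eta^2\le P\Big(\frac{2\sigma^2}{T}+\frac1{2J^2}\Big).
\end{equation}
Only regular agents are heard under the hypothesis $F_0$. Each $I(F_0,p)$ is thus empty, or equals $\{z_p\}$ with the owner of $p$ outside $F_0$. It follows that $\Psi(\widehat F,\widehat\theta)\le\Psi(F_0,\theta^*)\le\eta$.

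If $p\in\mathcal{P}(F_0,\widehat F)$, then a path of regular agents outside $\widehat F$ joins the owner of $p$ to $r$. Intervals only grow along this path, so $z_p\in I(\widehat F,p)$. Therefore $|h_p^\intercal(\widehat\theta-\theta^*)|\le2\eta$. Summing the squares over these streams gives
\[
\mu(\cZ)\,\|\widehat\theta-\theta^*\|_2^2\le4P\eta^2 ,
\]
and \eqref{eq:upper} follows from \eqref{eq:eta}.
\end{IEEEproof}

\section{Congestion Analysis: Proof of Theorem~\ref{thm:type}}\label{sec:type}
The networks consist of many parallel chains, each leading from sensors to the receiver. The attacker arranges that the middle of each chain sees $D$ apparent sensors on one side and $D$ apparent receivers on the other. Each of $D$ sensor--receiver pairs is the real one under some admissible attack, so the middle cannot favor any of them. The set of attacks confused with the true one changes from chain to chain. This is what allows the network as a whole to be highly redundant.

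We prove a general congestion bound first, and then construct the network. The bound is used again in Section~\ref{sec:local}.

\subsection{Bridged Networks}
\begin{definition}[Bridged Network]
A bridged network with parameters $(m,S,\beta)$ consists of the following disjoint parts.
\begin{enumerate}
\item There is a \emph{terminal hub} $Q^*$, a set of agents containing $r$.
\item There are $m$ \emph{chains}, each with a \emph{sensor arm} and a \emph{receiver arm}. An arm has sets of agents $Q_0,\dots,Q_S$, called \emph{hubs}, and \emph{stages} $1,\dots,S$. Stage $s$ is a collection of \emph{wires}. A wire is a path of one or more agents and has a \emph{tag} in $\{0,1\}$. Its first agent is linked to agents of $Q_{s-1}$, and its last agent is linked to agents of $Q_s$.
\item There may be \emph{auxiliary agents}, with arbitrary links.
\end{enumerate}
In each chain, at most $\beta$ links, called the \emph{bridge}, join the hubs $Q_0$ of the two arms. The hubs $Q_S$ of the receiver arms are linked to $Q^*$. All remaining links lie inside hubs. Some agents in the hubs $Q_S$ of the sensor arms measure the scalar $\theta^*$, and no other agent measures anything.
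\end{definition}

Both arms are numbered outward from the bridge.

\begin{definition}[$D$-Confusable Attacks]
A finite family of attack sets $\{F_\xi\}_{\xi\in\Xi}$ is $D$-confusable if there are \emph{patterns} $\pi_j(\xi)\in\{0,1,*\}^S$, one for each chain $j$ and each $\xi$, with the following properties.
\begin{itemize}
\item[(C1)] $F_\xi$ contains all auxiliary agents and no hub agent. In both arms of chain $j$, a wire of stage $s$ contains exactly one agent of $F_\xi$ if its tag equals $\pi_j(\xi)_s$, and none otherwise.
\item[(C2)] For each $j$, the map $\xi\mapsto\pi_j(\xi)$ is injective.
\item[(C3)] For each $j$, the \emph{active set} $A_j(\xi)=\{s:\pi_j(\xi)_s\ne*\}$ takes at most $|\Xi|/D$ values.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:cover}
Let $\{F_\xi\}_{\xi\in\Xi}$ be $D$-confusable. There is a cover $\widetilde G$, with a lift of $G-F_\xi$ for each $\xi$, such that
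\begin{enumerate}
\item every copy of a sensor belongs to exactly one lift;
\item auxiliary agents have no copies;
\item at most $\beta m|\Xi|/D$ edges of $\widetilde G$ are copies of bridge links.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
For $0\le s\le S$, define the key of \emph{depth} $s$ by
\begin{equation}
\kappa_{j,s}(\xi)=\big(A_j(\xi);\ \pi_j(\xi)_1,\dots,\pi_j(\xi)_s\big).
\end{equation}
We give each agent $n\notin F_\xi$ a key $k_\xi(n)$ as follows.
\begin{itemize}
\item An agent of $Q^*$ has key $\xi$.
\item An agent of a hub $Q_s$ of chain $j$ has key $\kappa_{j,s}(\xi)$.
\item An agent on a wire of stage $s$ of chain $j$ has key $\kappa_{j,s}(\xi)$ if a member of $F_\xi$ precedes it on that wire. Otherwise it has key $\kappa_{j,s-1}(\xi)$.
\end{itemize}
The vertices of $\widetilde G$ are the distinct pairs $(n,k_\xi(n))$. For every $\xi$ and every link $nl$ of $G-F_\xi$, we join $(n,k_\xi(n))$ to $(l,k_\xi(l))$. This provides the lifts.

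To show that $\widetilde G$ is a cover, fix a link $nl$. We must check that, as $\xi$ ranges over the indices with $n,l\notin F_\xi$, the keys of $n$ and $l$ determine each other. The two keys are equal if the link lies inside a hub, inside a wire, or in a bridge. They are also equal if it joins $Q_{s-1}$ to the first agent of a wire of stage $s$. If it joins a hub $Q_S$ to $Q^*$, then the keys are $\kappa_{j,S}(\xi)$ and $\xi$, and (C2) applies.

It remains to consider the last agent $n$ of a wire of stage $s$, with tag $c$, and an agent $l\in Q_s$. The key of $l$ reveals $\pi_j(\xi)_s$. If this equals $c$, then a member of $F_\xi$ lies on the wire and precedes $n$, so $n$ has the same key as $l$. Otherwise the key of $n$ is the truncation of that key to depth $s-1$.

Conversely, suppose that the key of $n$ is given. If it has depth $s$, then it equals the key of $l$. If it has depth $s-1$, then the wire contains no member of $F_\xi$, so $\pi_j(\xi)_s\ne c$. Thus $\pi_j(\xi)_s=1-c$ if $s\in A_j(\xi)$, and $\pi_j(\xi)_s=*$ otherwise. The key of $n$ contains $A_j(\xi)$, so it determines the key of $l$. Hence $\widetilde G$ is a cover.

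A sensor has key $\kappa_{j,S}(\xi)$, which determines $\xi$ by (C2). This proves the first claim. The second follows from (C1). Both ends of a bridge link of chain $j$ have key $A_j(\xi)$, so (C3) gives the third.
\end{IEEEproof}

\subsection{The Congestion Bound}
\begin{lemma}\label{lem:cong}
Suppose that the attack model of a bridged network contains a $D$-confusable family. Then every estimator with bandwidth $b$ satisfies
\begin{equation}
R(t)\ge\frac14-\frac{\beta m\,bt}{2D}\qquad\text{for all }t.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\Theta=(\theta_\xi)_{\xi\in\Xi}$ be independent uniform bits. Run the estimator on the cover of Lemma~\ref{lem:cover}, assigning $\theta_\xi$ to the sensor copies in the lift of $G-F_\xi$. This is well defined because each sensor copy is in one lift. Let $x_\xi$ be the estimate of the copy $(r,\xi)$ after round $t$. For every fixed value of $\Theta$, Lemma~\ref{lem:sim} shows that $x_\xi$ has the law of $x_r(t)$ under an attack by $F_\xi$ with $\theta^*=\theta_\xi$. Averaging over $\Theta$ gives
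\begin{equation}\label{eq:each}
R(t)\ge\mathbb{E}\,(x_\xi-\theta_\xi)^2\qquad\text{for every }\xi\in\Xi .
\end{equation}

Call the copies of agents in $Q^*$ and in the receiver arms the \emph{receiving side}. This side has no sensors, and only copies of bridge links join it to the rest of $\widetilde G$. Let $W$ be the list of strings that enter the receiving side in the first $t$ rounds. By Lemma~\ref{lem:cover}, $W$ consists of at most
\[
B=\beta m\,bt\,|\Xi|/D
\]
bits. Let $U$ consist of the public string and the private randomness of the receiving side. Then $U$ is independent of $\Theta$. By induction on the rounds, all histories on the receiving side, and hence all $x_\xi$, are functions of $(W,U)$. Lemma~\ref{lem:info} in the Appendix now gives
\[
\frac1{|\Xi|}\sum_{\xi\in\Xi}\mathbb{E}\,(x_\xi-\theta_\xi)^2\ge\frac14-\frac{B}{2|\Xi|}.
\]
Together with \eqref{eq:each}, this proves the lemma.
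\end{IEEEproof}

The proof limits only the bridges, and only in the direction of the receiver. All other communication may have unlimited bandwidth.

\subsection{Proof of Theorem~\ref{thm:type}}
\begin{IEEEproof}
Let $d=\lceil6/\epsilon\rceil$ and $\gamma=1/(3d+12)$. Let $q=2^\nu$ be the largest power of two with $q^{d+4}\le N$. Then $q>N^{1/(d+4)}/2$. Since $f\le K\le N^\gamma$, for all $N$ above a threshold depending only on $\epsilon$ we have
\begin{equation}\label{eq:par}
q\ge N^{1/(d+5)},\qquad q>2dK^2,\qquad 3fd\nu\le q^2 .
\end{equation}

\underline{The network}: Let $\Phi$ be the set of polynomials of degree at most $d$ over $\mathbb{F}_q$. For $\phi\in\Phi$, let $\tau(\phi)\in\{0,1\}^{d\nu}$ be the binary encoding of its $d$ nonconstant coefficients. For each $j\in\mathbb{F}_q$, the map
\begin{equation}\label{eq:bij}
\phi\mapsto\big(\phi(j),\tau(\phi)\big)
\end{equation}
is a bijection from $\Phi$ onto $\mathbb{F}_q\times\{0,1\}^{d\nu}$.

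There is one chain for each $j\in\mathbb{F}_q$. Its hubs are single agents, all of type $j$. Its bridge is a single link, and the hub $Q_S$ of its sensor arm is a sensor. There are no auxiliary agents.

Each arm has $S=fqd\nu$ stages, indexed in a fixed order by
\[
(i,u,k)\in[f]\times\mathbb{F}_q\times[d\nu].
\]
Each stage has two wires, with tags $0$ and $1$. In chain $j$, the wire with tag $c$ of stage $(i,u,k)$ has one agent of type $(i,\phi)$ for every $\phi\in\Phi$ with
\begin{equation}
\phi(j)=u\quad\text{and}\quad\tau(\phi)_k=c .
\end{equation}
By \eqref{eq:bij}, this wire has $q^d/2$ agents. The number of agents in all chains is
\[
2q(Sq^d+S+1)<3fd\nu\,q^{d+2}\le q^{d+4}\le N .
\]
The remaining agents form a path $Q^*$, of one further type, with $r$ at one end. The receiver is linked to the hub $Q_S$ of every receiver arm. Each chain is a series of cycles and single links, and the chains meet only at $r$. Hence the network is planar.

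\underline{Pair observability}: Let $X$ be the union of two sets in $\Zt{K}$. At most $2K$ types occur in $X$. Say that $X$ \emph{blocks} a chain if it meets every path from the sensor of that chain to $r$.

If $X$ blocks chain $j$, then it contains a hub of that chain or meets both wires of one of its stages. The first case occurs for at most $2K$ chains. In the second case, $X$ contains types $(i,\phi)$ and $(i,\phi')$ with $\phi\ne\phi'$ and $\phi(j)=\phi'(j)$. Two distinct polynomials in $\Phi$ agree at no more than $d$ points. The number of blocked chains is thus at most
\[
2K+d\binom{2K}{2}\le2dK^2<q .
\]
Some chain is not blocked, so $\mu(\Zt{K})\ge1$.

\underline{The attacks}: Let $\Xi=\Phi^f$. For $\xi=(\phi_1,\dots,\phi_f)$, let $F_\xi\in\Zt{f}$ consist of all agents of the types $(1,\phi_1),\dots,(f,\phi_f)$. Each of these types occurs $d\nu$ times in each arm, so
\[
|F_\xi|=2fqd\nu\le q^3\le N^\epsilon .
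\]
Define
\begin{equation}
\pi_j(\xi)_{(i,u,k)}=\begin{cases}\tau(\phi_i)_k,&\text{if }u=\phi_i(j),\\ *,&\text{otherwise.}\end{cases}
\end{equation}
Property (C1) holds by construction. The pattern $\pi_j(\xi)$ reveals $\phi_i(j)$ and $\tau(\phi_i)$ for every $i$, so (C2) follows from \eqref{eq:bij}. The active set depends only on $(\phi_1(j),\dots,\phi_f(j))$ and takes $q^f$ values. Since $|\Xi|=q^{(d+1)f}$, property (C3) holds with $D=q^{df}$.

We apply Lemma~\ref{lem:cong} with $\beta=1$ and $m=q$. By \eqref{eq:par} and the choice of $d$,
\[
\frac{D}{m}\ge q^{(d-1)f}\ge N^{\frac{d-1}{d+5}f}\ge N^{(1-\epsilon)f},
\]
which gives \eqref{eq:type}.
\end{IEEEproof}

The attacker in this proof simulates at most $N|\Xi|\le N^{f+1}$ copies. For fixed $f$, it runs in polynomial time whenever the estimator does. Cryptography without keys distributed in advance therefore does not avoid the bound.

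\section{Local Attack Analysis: Proof of Theorem~\ref{thm:local}}\label{sec:local}
We keep the architecture of Section~\ref{sec:type}. Auxiliary agents now take over the role of the types: the bounds on their neighborhoods prevent the attacker from blocking many chains at once. We also enlarge the hubs so that local attacks cannot disconnect them.

\begin{IEEEproof}
Let $k=2K+1$, and let $q$ be the power of two with $2aK^2<q\le4aK^2$. Then
\begin{equation}\label{eq:q}
q\ge k\qquad\text{and}\qquad q-1>a\binom{2K}{2}.
\end{equation}

\underline{The network}: We call the elements of $\mathbb{F}_q$ \emph{labels} and the elements of $[a]$ \emph{positions}. There is one chain for each nonzero $j\in\mathbb{F}_q$. Since the field has characteristic two, the pairs $\{u,u+j\}$ partition the labels. Each arm of chain $j$ has one stage for each position and each such pair, so $S=aq/2$. We give the two labels of a pair the tags $0$ and $1$. The order of the stages and the tags are the same in both arms.

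A \emph{gate} is a choice of a chain, one of its arms, a position, and a label. It belongs to the stage of that arm with that position and label, and it has the tag of its label. A \emph{test} is a set of $k$ gates with a common position and distinct labels. For each test $Y$, we add an auxiliary agent $n_Y$. For each gate in $Y$, we add to the stage of that gate a new wire with the gate's tag. This wire consists of one agent, which is linked to $n_Y$. By \eqref{eq:q}, every gate lies in some test.

Each hub of a chain is a row of \emph{layers} of $k$ agents, with all links present between consecutive layers. It has one layer for each wire attached to it, and that wire is linked to all agents of the layer. It also has two spare layers. The bridge consists of all $\beta=k^2$ links between two spare layers, one in each hub $Q_0$. The sensors are the agents of a spare layer in the hub $Q_S$ of each sensor arm. The receiver is linked to all agents of a spare layer in the hub $Q_S$ of each receiver arm.

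There are at most $L=a(2q^2)^k$ tests and at most $kL$ wires. There are at most $2kL$ layers attached to wires, and $4(q-1)(S+1)\le L$ spare layers. The number of agents so far, not counting $r$, is at most
\begin{align*}
(2k^2+2k+1)L&\le3k^2L<(32a^2K^4)^{2K+2}\\
&\le(4aK)^{16K}\le N .
\end{align*}
The remaining agents form a path $Q^*$ with $r$ at one end.

\underline{Pair observability}: Let $X$ be the union of two sets in $\Zl{K}$. Every neighborhood contains at most $2K=k-1$ members of $X$. Each layer lies in the neighborhood of an agent of an adjacent layer, so each layer has an agent outside $X$. It follows that every hub of a chain stays connected in $G-X$, and stays linked to each of its surviving wires. Every chain also keeps a sensor, a bridge link, and a link to $r$. Thus $X$ separates the sensors of a chain from $r$ only if it contains all wires of some stage of that chain.

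Suppose that this happens in all $q-1$ chains, and select one such stage in each. By \eqref{eq:q}, more than $\binom{2K}{2}$ of the selected stages have the same position. Their pairs of labels are distinct, because the sum of a pair is the index of its chain. These pairs therefore contain at least $2K+1=k$ distinct labels. Choose $k$ gates with distinct labels in these stages. They form a test $Y$, and all $k$ neighbors of $n_Y$ lie in $X$. This is a contradiction, so $\mu(\Zl{K})\ge1$.

\underline{The attacks}: Let $\Xi=\mathbb{F}_q^a$. For $\xi=(u_1,\dots,u_a)$, let $F_\xi$ consist of all auxiliary agents and all wires whose gate has position $i$ and label $u_i$ for some $i$.

We check that $F_\xi\in\Zl{1}$. The neighbors of an auxiliary agent have a common position and distinct labels, so at most one is in $F_\xi$. A wire has exactly one neighbor in $F_\xi$, namely its auxiliary agent. A hub agent has at most one neighbor outside the hubs.

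At the stage of chain $j$ with position $i$ and pair $\{u_i,u_i+j\}$, let $\pi_j(\xi)$ be the tag of $u_i$. Let it be $*$ at all other stages. Then (C1) holds. An active stage and its tag determine $u_i$, so (C2) holds. The active set takes $(q/2)^a$ values, so (C3) holds with $D=2^a$. Finally, $\beta m\le k^2q\le36aK^4\le N$, and Lemma~\ref{lem:cong} gives \eqref{eq:local}.
\end{IEEEproof}

\section{Numerical Example}\label{sec:example}
We did not optimize the sizes of the networks above. The following simpler instance of Lemma~\ref{lem:cong} shows the effect at a moderate size.

Use the chains and stages of Section~\ref{sec:local} with $q=64$ labels and $a=60$ positions. Let each hub be one agent, let each gate be one wire of one agent, and omit the auxiliary agents. There are $63$ chains with $S=1920$ stages per arm and one sensor each, and $N=725{,}887$. The attacker chooses one label for each position and controls all wires that carry these choices. Hubs cannot be attacked.

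Two attacks $(u_i)$ and $(u_i')$ together block chain $j$ only if $u_i+u_i'=j$ for some $i$. At least three of the $63$ chains survive, so the network is pair observable. The attacks are $2^{60}$-confusable, by the same patterns as in Section~\ref{sec:local}. Lemma~\ref{lem:cong} gives
\[
R(t)\ge\frac14-\frac{63\,bt}{2^{61}} .
\]
Reaching risk $1/8$ therefore takes more than $4.5\times10^{15}$ bits per link. At one gigabit per second, this is more than fifty days to learn one noiseless bit. In contrast, if the attacker can only alter measurements, then \textbf{SAGE} is consistent on this network with up to $31$ of the $63$ streams attacked~\cite{SAGE}.

\section{Conclusion}\label{sec:conc}
Pair observability determines whether an agent can estimate a parameter in the presence of Byzantine agents. We have shown that it does not imply that the agent can do so with a reasonable amount of communication, even when it holds with a large margin. Against attacks on $f$ device types, the worst-case cost per link has the same exponent, asymptotically, as trying all $N^f$ attacks. Against local attacks, the resilience available with polynomial communication can be smaller than the fundamental limit by a factor of order $\log N/\log\log N$.

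Efficient Byzantine-resilient estimators must therefore rely on additional structure, such as a bound on the total number of attackers, stronger topological conditions, or keys distributed in advance. We leave open whether polynomial communication always suffices when every agent, including every relay, is pair observable.

\appendix
Lemma~\ref{lem:cong} uses the following standard form of the cut-set bound. Mutual information and relative entropy are measured in nats.

\begin{lemma}\label{lem:info}
Let $\Theta=(\theta_1,\dots,\theta_n)$ be independent uniform bits, and let $U$ be independent of $\Theta$. Let $W$ be a random variable with at most $2^B$ values. If $x_1,\dots,x_n$ are real functions of $(W,U)$, then
\begin{equation}
\frac1n\sum_{i=1}^n\mathbb{E}\,(x_i-\theta_i)^2\ge\frac14-\frac{B}{2n}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The $\theta_i$ are independent of each other and of $U$, so
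\begin{align*}
\sum_{i=1}^nI(\theta_i;W,U)&\le I(\Theta;W,U)\\
&=I(\Theta;W\mid U)\le B\ln2\le B .
\end{align*}
Let $p_i=\mathbb{P}(\theta_i=1\mid W,U)$. The information $I(\theta_i;W,U)$ is the expected relative entropy of a Bernoulli law with parameter $p_i$ with respect to the uniform law. By Pinsker's inequality~\cite{CT}, it is at least $2\,\mathbb{E}\,(p_i-\frac12)^2$. The conditional mean minimizes the squared error, so
\begin{align*}
\mathbb{E}\,(x_i-\theta_i)^2&\ge\mathbb{E}\,p_i(1-p_i)=\frac14-\mathbb{E}\,\Big(p_i-\frac12\Big)^2\\
&\ge\frac14-\frac12I(\theta_i;W,U).
\end{align*}
Averaging over $i$ completes the proof.
\end{IEEEproof}

\end{document}
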